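\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\Argmin}{Argmin}
\DeclareMathOperator*{\argmin}{argmin}

\title{Global Recovery by the Alternating Direction Method of Multipliers for Nonconvex and Nonsmooth Problems:\\ The Sharp Range of the Dual Step-Size}
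\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a least squares model with two closed regularizers, each of which may be nonconvex, discontinuous, or the indicator function of a discrete set. For this model, the three-block alternating direction method of multipliers (ADMM) is known to find a stationary point when its penalty parameter is large. We determine when the same algorithm, unmodified, finds the true components. Let $\tau$ be the dual step-size, let $\epsilon$ be the incoherence of the two components, and let $\mu_0$ be the least fraction of the energy of a difference of two admissible signals that lies outside the kernel of the measurement map. Put $\omega=2$ if the first regularizer is convex and $\omega=1$ otherwise. We prove that if $(2-\tau)\mu_0(1-\epsilon^\omega)>1$ and the penalty parameter is \emph{below} an explicit threshold, then for constraint sets and exact data the ADMM converges linearly to the true components from every initial point, however ill-conditioned the measurement map is. For arbitrary regularizers and data, we obtain a global error bound and show that the only possible limit is the global minimizer. If the inequality is reversed, there is a six-dimensional instance on which the ADMM can fail for every penalty parameter. In particular, a guarantee of this kind requires $\tau<1$. Moreover, if the reversed inequality holds at $\tau=0$, then every algorithm based on proximal mappings needs exponentially many calls. We apply the results to background/foreground extraction from blurred videos.
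\end{abstract}

\section{Introduction}

This paper is about the problem
\begin{equation}\label{model}
\min_{L,S}\ \cF(L,S):=\Psi(L)+\Phi(S)+\frac12\|D-\cA[\cB(L)+\cC(S)]\|^2,
\end{equation}
where
\begin{itemize}
\item $\Psi,\Phi:\R^{m\times n}\to[0,\infty]$ are proper and closed, and neither needs to be convex or continuous;
\item $\cA,\cB,\cC$ are linear maps on $\R^{m\times n}$, with $\cA\neq0$ and with $\cB$ and $\cC$ injective.
\end{itemize}
The functions $\Psi$ and $\Phi$ describe the structure of two superposed components, and $\cA$ describes how their sum is observed. They may be penalties such as the $\ell_p$ quasi-norm, the smoothly clipped absolute deviation (SCAD) or the minimax concave penalty (MCP). They may also be indicator functions of closed sets, or sums of the two kinds.

A standard application is background/foreground extraction. There the columns of $D$ are the frames of a video, $L$ is a static background, $S$ is a sparse foreground, and $\cA$ is a blur. The purpose of solving \eqref{model} is to recover the components that generated $D$.

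Yang, Pong and Chen \cite{YPC} studied \eqref{model}, with $\Psi$ convex, by a three-block version of the alternating direction method of multipliers (ADMM) \cite{GM}. They allowed any dual step-size $\tau\in(0,\frac{1+\sqrt5}2)$. They showed that bounded runs cluster at stationary points if the penalty parameter $\beta$ exceeds a threshold, and that such runs converge under a Kurdyka--{\L}ojasiewicz (KL) assumption. Related results appear in \cite{HLR,LP,WYZ}. Later work admits $\tau\in(0,2)$ \cite{BN}, gives tight penalty thresholds for two blocks \cite{TP}, and treats two nonsmooth blocks \cite{LYCM}. These analyses use a sufficiently large penalty and conclude stationarity. For nonconvex regularizers this says little about recovery. For instance, every point of a finite constraint set is stationary.

Global guarantees are known for other algorithms, or for more regular functions. Projected gradient methods recover signals from nonconvex sets when the measurement map is nearly isometric on the set \cite{Blu,ORS,TAG}. Hegde and Baraniuk \cite{HB} proved such a result for two incoherent components; for $\cA=\cI$, it requires incoherence below $1/11$. Hesse, Luke and Neumann \cite{HLN} proved that alternating projections converge globally for sparse affine feasibility when, in the notation below, $\mu_0>1/2$. For the Douglas--Rachford method, which corresponds to $\tau=1$, they proved local convergence and asked for conditions giving global convergence. For the ADMM itself, Barber and Sidky \cite{BS} gave a global error bound under restricted strong convexity, when each block is the sum of a convex and a differentiable function. Ryu et al.\ \cite{Ryu} proved a contraction result for a strongly convex loss and a denoiser with a Lipschitz residual. Neither of these two results covers general discontinuous regularizers.

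We ask when the ADMM of \cite{YPC} recovers the components for \emph{arbitrary} closed $\Psi$ and $\Phi$, and how the answer depends on $\tau$. Let $\Pi$ be the orthogonal projection onto $(\ker\cA)^\perp$. The answer is expressed through constants $\epsilon\in[0,1)$ and $\mu_0\in(0,1]$ such that
\begin{equation}\label{geom}
|\ip ls|\le\epsilon\|l\|\,\|s\|\qquad\text{and}\qquad\|\Pi(l+s)\|^2\ge\mu_0\|l+s\|^2
\end{equation}
for all $l\in\cB(\dom\Psi-\dom\Psi)$ and $s\in\cC(\dom\Phi-\dom\Phi)$. These conditions do not involve the conditioning of $\cA$; every invertible $\cA$ admits $\mu_0=1$. Let $\omega=2$ if $\Psi$ is assumed convex and $\omega=1$ otherwise, and put
\begin{equation}\label{Theta}
\Theta:=(2-\tau)\,\mu_0\,(1-\epsilon^\omega).
\end{equation}
Our results are the following.
\begin{enumerate}
\item Suppose $\Theta>1$ and $\beta<(\Theta-1)\lambda_+$, where $\lambda_+$ is the smallest positive eigenvalue of $\cA^*\cA$. Then from every initial point the iterates are bounded and approach the true components at a linear rate, up to an explicit error term. For constraint sets and exact data this term is zero (Theorem~\ref{main}). Whenever the iterates converge, their limit is the unique global minimizer of \eqref{model} (Theorem~\ref{limit}). No KL property or coercivity is assumed.
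\item The condition $\Theta>1$ is sharp for both values of $\omega$. If $\Theta<1$, there is a single instance on which the ADMM can fail for every $\beta>0$ (Theorem~\ref{sharp}). This applies to every $\tau>1$. It also applies to the usual choice $\tau=1$ as soon as $\epsilon>0$ or $\mu_0<1$.
\item With small $\tau$, the ADMM covers the whole range $2\mu_0(1-\epsilon^\omega)>1$. If $2\mu_0(1-\epsilon^\omega)<1$, then no algorithm that accesses $\Psi$ and $\Phi$ through their proximal mappings succeeds with a subexponential number of calls (Theorem~\ref{oracle}).
\item For any invertible blur, the ADMM extracts a static background and a foreground constrained to occupy each pixel in less than a quarter of the frames. For SCAD, MCP and hard thresholding penalties, we give conditions under which it converges linearly to the global minimizer from noisy data (Section~\ref{video}).
\end{enumerate}

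The proof does not use descent of the augmented Lagrangian. It compares each subproblem solution with a reference point and combines the resulting inequalities with an energy estimate for the linear updates. This is the viewpoint of quadratic constraints, used for convex problems in \cite{LRP,Nis}. The error term is an offset complexity in the sense of \cite{LRS}. The tolerance in Assumption~\ref{ass} follows the idea of \cite{ANW}. The lower bound uses the classical device of hiding a random direction \cite{NY}.

Section~\ref{prelim} fixes notation and Section~\ref{alg} states the algorithm. Section~\ref{conv} contains the convergence analysis and Section~\ref{sharpness} proves its sharpness. Section~\ref{video} treats videos, and Section~\ref{concl} lists what remains open.

\section{Notation and preliminaries}\label{prelim}

We write $\ip\cdot\cdot$ for the trace inner product, $\|\cdot\|$ for the Frobenius norm, $\cI$ for the identity map, and $\delta_\Omega$ for the indicator function of a set $\Omega$. The largest eigenvalue of $\cA^*\cA$ is $\lambda_{\max}$. For $\beta>0$, define
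\[
\cH:=\beta^{-1}\cA^*\cA,\qquad \cJ:=(\cI+\cH)^{-1},\qquad \|z\|_\beta^2:=\ip z{(\cI+\cH)z}.
\]
Diagonalizing $\cA^*\cA$ and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{HJ}
\cH\succeq\cI-\cJ\succeq\frac{\lambda_+}{\lambda_++\beta}\,\Pi,\qquad\qquad
\ip xz^2\le\ip x{\cJ x}\,\|z\|_\beta^2 .
\end{equation}

A \emph{reference pair} is any point $(L^*,S^*)\in\dom\Psi\times\dom\Phi$. It need not be stationary; one may think of the components that generated $D$. Given a reference pair, we put
\[
Z^*:=\cB(L^*)+\cC(S^*),\qquad \Lambda^*:=\cA^*(D-\cA(Z^*)).
\]
With each $(L,S)$ we associate the errors
\[
l:=\cB(L-L^*),\qquad s:=\cC(S-S^*),\qquad x:=l+s,\qquad e:=\|l\|^2+\|s\|^2,
\]
and the quantity
\[
G(L,S):=\beta^{-1}\big[\Psi(L)+\Phi(S)-\Psi(L^*)-\Phi(S^*)-\ip{\Lambda^*}x\big].
\]
Expanding the square in \eqref{model} gives
\begin{equation}\label{gap}
\beta^{-1}\big[\cF(L,S)-\cF(L^*,S^*)\big]=G(L,S)+\tfrac12\ip x{\cH x}.
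\end{equation}

We also need the following bound on spherical caps \cite[Lemma~2.2]{Ball}. If $p^*$ is uniformly distributed on the unit sphere of $\R^N$, $p\in\R^N$ is fixed and $0\le a<1$, then
\begin{equation}\label{cap}
\Pr\big(\ip{p^*}p>a\|p\|\big)\le\exp(-Na^2/2).
\end{equation}

\section{Alternating direction method of multipliers}\label{alg}

Introducing the variable $Z=\cB(L)+\cC(S)$ in \eqref{model} leads to the augmented Lagrangian
\begin{align*}
\cL_\beta(L,S,Z,\Lambda):={}&\Psi(L)+\Phi(S)+\tfrac12\|D-\cA(Z)\|^2\\
&-\ip\Lambda{\cB(L)+\cC(S)-Z}+\tfrac\beta2\|\cB(L)+\cC(S)-Z\|^2 .
\end{align*}
The algorithm we analyze is the one in \cite{YPC}.

\begin{center}
\fbox{\parbox{0.92\textwidth}{
\textbf{Algorithm 1} (ADMM). Choose $\tau>0$, $\beta>0$ and $(S^0,Z^0,\Lambda^0)$ with $S^0\in\dom\Phi$. For $k=0,1,\dots$, compute
\begin{align*}
L^{k+1}&\in\Argmin_L\ \cL_\beta(L,S^k,Z^k,\Lambda^k),\\
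S^{k+1}&\in\Argmin_S\ \cL_\beta(L^{k+1},S,Z^k,\Lambda^k),\\
Z^{k+1}&=\argmin_Z\ \cL_\beta(L^{k+1},S^{k+1},Z,\Lambda^k),\\
\Lambda^{k+1}&=\Lambda^k-\tau\beta\big(\cB(L^{k+1})+\cC(S^{k+1})-Z^{k+1}\big).
\end{align*}}}
\end{center}

The first two subproblems have solutions for every $\beta>0$, because $\Psi$ and $\Phi$ are closed and nonnegative and $\cB$ and $\cC$ are injective. Any solution may be selected. The condition $S^0\in\dom\Phi$ is no restriction, since it holds after one iteration.

Fix a reference pair. Let $l^k,s^k,x^k,e^k$ be the errors of $(L^k,S^k)$, and put
\[
z^k:=Z^k-Z^*,\qquad u^k:=\beta^{-1}(\Lambda^k-\Lambda^*),\qquad q^k:=z^k+u^k .
\]
After completing squares, Algorithm 1 reads
\begin{align}
L^{k+1}&\in\Argmin_L\ \beta^{-1}\big[\Psi(L)-\ip{\Lambda^*}l\big]+\tfrac12\|l+s^k-q^k\|^2,\label{Lstep}\\
S^{k+1}&\in\Argmin_S\ \beta^{-1}\big[\Phi(S)-\ip{\Lambda^*}s\big]+\tfrac12\|l^{k+1}+s-q^k\|^2,\label{Sstep}\\
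z^{k+1}&=\cJ(x^{k+1}-u^k),\qquad u^{k+1}=u^k-\tau(x^{k+1}-z^{k+1}).\label{linstep}
\end{align}

\section{Convergence analysis}\label{conv}

We work under a weaker form of \eqref{geom}, which refers to one reference pair and allows a tolerance.

\begin{assumption}\label{ass}
There are $\epsilon\in[0,1)$, $\mu\in(0,1]$ and a function $\chi:\dom\Phi\to[0,\infty)$ such that the following hold.
\begin{itemize}
\item[(a1)] $|\ip ls|\le\epsilon\|l\|\|s\|+\chi(S)$ for all $(L,S)\in\dom\Psi\times\dom\Phi$.
\item[(a2)] $\ip x{\cJ x}\le(1-\mu)\|x\|^2+\chi(S)$ for all $(L,S)\in\dom\Psi\times\dom\Phi$.
\item[(a3)] $(2-\tau)\mu(1-\epsilon^\omega)>1$, where either $\omega=1$, or $\omega=2$ and $\Psi$ is convex.
\end{itemize}
\end{assumption}

\begin{remark}[\textbf{Relation to \eqref{geom}}]\label{remass}
Suppose that \eqref{geom} holds. By \eqref{HJ}, (a1) and (a2) then hold at every reference pair with $\chi=0$ and $\mu=\mu_0\lambda_+/(\lambda_++\beta)$. For this $\mu$, (a3) is equivalent to
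\[
\beta<(\Theta-1)\lambda_+ .
\]
The tolerance $\chi$ is useful for penalties that are finite everywhere; see Corollary~\ref{noisy}. Note that (a3) implies $\tau<1$ and $\mu>1/2$.
\end{remark}

By (a3) and continuity, we can fix $t\in[\frac12,1)$ such that
\[
\xi:=(2-\tau)\Big(1-\frac{1-\mu}t\Big)\qquad\text{satisfies}\qquad\xi(1-\epsilon^\omega)>1 .
\]
Then $1<\xi<2$. Define
\begin{equation}\label{constants}
\begin{gathered}
\vartheta:=\frac{\xi\epsilon}{\sqrt{(\xi+\omega-2)(\xi-1)}},\qquad
c:=\frac{\vartheta(\xi-1)}{2\xi},\qquad
\gamma:=\frac{(1-\vartheta)(\xi-1)}2,\\
\sigma:=\tau\min\Big\{\frac\gamma{12},\ \frac{(1-t)\beta}{4(\beta+\lambda_{\max})}\Big\}.
\end{gathered}
\end{equation}
For either value of $\omega$, the inequality $\xi(1-\epsilon^\omega)>1$ is equivalent to $\vartheta<1$. Also $\vartheta\ge\epsilon$. Hence $0\le c\le\frac14$, $0<\gamma\le\frac{1-\epsilon}2$ and $\sigma>0$. Our potential function is
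\[
V^k:=U^k+c\|s^k\|^2+\chi(S^k),\qquad\text{where}\quad U^k:=\frac1{2\tau}\|u^k\|^2+\frac t2\|z^k\|_\beta^2 .
\]
The error term is
\begin{equation}\label{offset}
\cE:=\sup_{(L,S)\in\dom\Psi\times\dom\Phi}\Big\{5\chi(S)-G(L,S)-\frac\gamma2\,e\Big\}\ \ge\ 0 .
\end{equation}

We first estimate the linear updates \eqref{linstep}. The dual step-size enters the threshold through this lemma.

\begin{lemma}\label{linear}
Let $0<\tau\le1$ and $0<t<1$. For every $k\ge0$,
\[
\ip{x^{k+1}}{q^k}\le\frac\tau2\|x^{k+1}\|^2+\frac{2-\tau}{2t}\ip{x^{k+1}}{\cJ x^{k+1}}-\frac{1-t}2\|z^{k+1}\|_\beta^2+U^k-U^{k+1}.
\]
\end{lemma}

\begin{proof}
Write $x=x^{k+1}$, $z=z^{k+1}$ and $\Delta=\frac1{2\tau}(\|u^k\|^2-\|u^{k+1}\|^2)$. The two equations in \eqref{linstep} give
\[
\ip z{u^k}=\ip xz-\|z\|_\beta^2,\qquad\qquad \ip{x-z}{u^k}=\Delta+\frac\tau2\|x-z\|^2 .
\]
Adding them and using $\|z\|\le\|z\|_\beta$, we get
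\[
\ip x{q^k}\le\Delta+\frac\tau2\|x\|^2+\ip x{z^k}+(1-\tau)\ip xz-\frac{2-\tau}2\|z\|_\beta^2 .
\]
By \eqref{HJ}, $\ip xw\le\frac1{2t}\ip x{\cJ x}+\frac t2\|w\|_\beta^2$ for every $w$. We apply this with $w=z^k$ and with $w=z$. The terms involving $\|\cdot\|_\beta$ then add up to
\[
\frac t2\big(\|z^k\|_\beta^2-\|z\|_\beta^2\big)-\frac{(2-\tau)(1-t)}2\|z\|_\beta^2 .
\]
Since $2-\tau\ge1$, the claim follows.
\end{proof}

The next lemma shows that the potential contracts up to the error term.

\begin{lemma}\label{contract}
Under Assumption~\ref{ass}, for every $k\ge0$,
\begin{equation}\label{key}
(1+\sigma)V^{k+1}+\frac\gamma4\,e^{k+1}\le V^k+\cE .
\end{equation}
\end{lemma}

\begin{proof}
Write $l,s,x,z,e,G,\chi$ for the values at iteration $k+1$, and let $\chi^k=\chi(S^k)$.

\emph{Step 1: the nonlinear updates.} Compare $L^{k+1}$ with $L^*$ in \eqref{Lstep}, and $S^{k+1}$ with $S^*$ in \eqref{Sstep}. If $\Psi$ is convex, the objective in \eqref{Lstep} is $1$-strongly convex as a function of $\cB(L)$, so the first comparison gains an extra $\frac12\|l\|^2$. The sum of the two inequalities is
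\[
G+\frac\omega2\|l\|^2+\frac12\|s\|^2+\ip l{s^k}+\ip ls\le\ip x{q^k}.
\]
We bound the right-hand side by Lemma~\ref{linear} and (a2). Since $\tau+(2-\tau)(1-\mu)/t=2-\xi$ and $(2-\tau)/(2t)\le2$, we obtain
\[
\ip x{q^k}\le\frac{2-\xi}2\|l+s\|^2+2\chi-\frac{1-t}2\|z\|_\beta^2+U^k-U^{k+1}.
\]
With $a:=\xi+\omega-2$ and $b:=\xi-1\le a$, the last two displays give
\begin{equation}\label{step1}
G+\frac a2\|l\|^2+\frac b2\|s\|^2+\ip l{s^k}+b\ip ls+\frac{1-t}2\|z\|_\beta^2\le U^k-U^{k+1}+2\chi .
\end{equation}

\emph{Step 2: the cross terms.} We have $\epsilon=\vartheta\sqrt{ab}/\xi$. Hence (a1) gives, for $j=k$ and for $j=k+1$,
\[
|\ip l{s^j}|\le\frac\vartheta{2\xi}\big(a\|l\|^2+b\|s^j\|^2\big)+\chi(S^j).
\]
Since $1+b=\xi<2$, it follows that
\[
|\ip l{s^k}|+b|\ip ls|\le\frac\vartheta2\big(a\|l\|^2+b\|s\|^2\big)+c\big(\|s^k\|^2-\|s\|^2\big)+(\chi^k-\chi)+2\chi .
\]
Substituting into \eqref{step1}, we find
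\[
G-4\chi+\gamma e+\frac{1-t}2\|z\|_\beta^2\le V^k-V^{k+1}.
\]
By \eqref{offset}, $G-4\chi\ge\chi-\frac\gamma2e-\cE$. Therefore
\begin{equation}\label{step2}
V^{k+1}+\chi+\frac\gamma2\,e+\frac{1-t}2\|z\|_\beta^2\le V^k+\cE .
\end{equation}

\emph{Step 3: bounding the potential.} Eliminating $u^k$ from \eqref{linstep} gives
\[
u^{k+1}=(1-\tau)x-\big((1-\tau)\cI+\cH\big)z .
\]
Let $K:=1+\lambda_{\max}/\beta$. As $\|x\|^2\le2e$, we have $\|u^{k+1}\|^2\le4e+2K\|z\|_\beta^2$. Hence
\[
V^{k+1}\le\frac3\tau\,e+\frac{2K}\tau\|z\|_\beta^2+\chi .
\]
By the choice of $\sigma$, $\sigma V^{k+1}\le\frac\gamma4e+\frac{1-t}2\|z\|_\beta^2+\chi$. Together with \eqref{step2}, this proves \eqref{key}.
\end{proof}

We can now state the main convergence result.

\begin{theorem}[\textbf{Global recovery}]\label{main}
Let Assumption~\ref{ass} hold at the reference pair $(L^*,S^*)$, and consider any sequence generated by Algorithm 1.
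\begin{itemize}
\item[(i)] Let $k\ge1$, and let $w_1,\dots,w_k$ be proportional to $(1+\sigma)^j$, $j=1,\dots,k$, with sum one. Then
\[
\sum_{j=1}^kw_je^j\le\frac4\gamma\Big[\frac{V^0}{(1+\sigma)^{k-1}}+\cE\Big],\qquad
e^k\le\frac4\gamma\Big[\frac{V^0}{(1+\sigma)^{k-1}}+\frac{1+\sigma}\sigma\,\cE\Big].
\]
\item[(ii)] If $\cE<\infty$, then the sequence is bounded. This is always the case when $\chi=0$.
\item[(iii)] If $\cE=0$, then $(L^*,S^*)$ is the unique global minimizer of \eqref{model}, and $(L^k,S^k,Z^k,\Lambda^k)$ converges R-linearly to $(L^*,S^*,Z^*,\Lambda^*)$.
\end{itemize}
\end{theorem}

\begin{proof}
Multiply \eqref{key} at index $j-1$ by $(1+\sigma)^{j-1}$ and sum over $j=1,\dots,k$. The potential telescopes, and we obtain the first bound in (i). Iterating \eqref{key} also gives
\begin{equation}\label{Vbound}
V^k\le(1+\sigma)^{-k}V^0+\cE/\sigma .
\end{equation}
The second bound in (i) follows from \eqref{Vbound} and $\frac\gamma4e^k\le V^{k-1}+\cE$.

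The bounds on $e^k$ and $V^k$ control all four variables, because $\cB$ and $\cC$ are injective. This proves the boundedness in (ii) and the convergence in (iii). If $\chi=0$, the nonnegativity of $\Psi$ and $\Phi$ shows that the expression in \eqref{offset} is at most
\[
\beta^{-1}\big[\Psi(L^*)+\Phi(S^*)+\|\Lambda^*\|\sqrt{2e}\,\big]-\frac\gamma2e .
\]
This is bounded above, so $\cE<\infty$.

It remains to prove optimality in (iii). For any $(L,S)\in\dom\Psi\times\dom\Phi$, \eqref{HJ}, (a2) and (a1) give
\[
\ip x{\cH x}\ge\mu\|x\|^2-\chi(S)\ge\mu(1-\epsilon)e-3\chi(S).
\]
Combining this with \eqref{gap} and \eqref{offset}, we get
\begin{equation}\label{growth}
\beta^{-1}\big[\cF(L,S)-\cF(L^*,S^*)\big]\ge\frac{\mu(1-\epsilon)-\gamma}2\,e-\cE .
\end{equation}
The coefficient of $e$ is positive because $\mu>\frac12$ and $\gamma\le\frac{1-\epsilon}2$. When $\cE=0$, this shows that $(L^*,S^*)$ is the unique global minimizer.
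\end{proof}

\begin{remark}[\textbf{The error term}]\label{remE}
By convexity, the first bound in (i) also holds for the error of the averaged iterate $\sum_jw_j(L^j,S^j)$. By \eqref{growth}, a constant multiple of $\cE$ bounds the error $e$ of any global minimizer as well.

Suppose that $\Psi$ and $\Phi$ are indicator functions, $\chi=0$, and $D=\cA(Z^*)+W$ with a noise matrix $W$. Let $\zeta$ be the least constant such that $\ip{\cA^*W}x\le\zeta\sqrt e$ on $\dom\Psi\times\dom\Phi$. Then $\cE\le\zeta^2/(2\gamma\beta^2)$, so the limiting error of the averaged iterate is at most $2\zeta^2/(\gamma\beta)^2$. Thus only the correlation of the noise with the model matters, and $\cE=0$ for exact data.
\end{remark}

When $\cE>0$, we do not claim that the iterates converge. However, they cannot converge to a wrong point.

\begin{theorem}[\textbf{Global optimality of limits}]\label{limit}
Suppose that Assumption~\ref{ass} holds with $\chi=0$ at every reference pair. If a sequence generated by Algorithm 1 converges to $(\bar L,\bar S,\bar Z,\bar\Lambda)$, then $(\bar L,\bar S)$ is the unique global minimizer of \eqref{model}.
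\end{theorem}

\begin{proof}
Passing to the limit in the last two updates gives $\bar Z=\cB(\bar L)+\cC(\bar S)$ and $\bar\Lambda=\cA^*(D-\cA(\bar Z))$. Since $\Psi$ and $\Phi$ are closed, $\bar L$ and $\bar S$ solve the limiting subproblems. In particular they lie in the domains, and we take them as the reference pair. They then solve \eqref{Lstep} and \eqref{Sstep} with $s^k=l^{k+1}=q^k=0$. Using strong convexity in \eqref{Lstep} when $\omega=2$, we deduce
\[
G(L,S)\ge-\tfrac12\big(\|s\|^2+(2-\omega)\|l\|^2\big)\qquad\text{for all }(L,S)\in\dom\Psi\times\dom\Phi .
\]
By (a1), $\|x\|^2\ge(1-\epsilon^\omega)(\|s\|^2+(2-\omega)\|l\|^2)$. By \eqref{HJ} with $z=x$ and by (a2), $\|x\|^2\le(1-\mu)\|x\|_\beta^2$. As $\mu>\frac12$, the latter implies $\ip x{\cH x}\ge2\mu\|x\|^2$. Now \eqref{gap} gives
\[
\beta^{-1}\big[\cF(L,S)-\cF(\bar L,\bar S)\big]\ge\Big(\mu-\frac1{2(1-\epsilon^\omega)}\Big)\|x\|^2 .
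\]
The coefficient is positive by (a3). Finally, $x=0$ forces $l=s=0$ by (a1).
\end{proof}

\section{Sharpness of the threshold}\label{sharpness}

Fix $\omega\in\{1,2\}$, $\mu_0\in(0,1]$ and $\epsilon\in[0,1)$. Let $\mathfrak P=\mathfrak P_\omega(\mu_0,\epsilon)$ be the class of instances of \eqref{model}, of any size, with the following properties:
\begin{itemize}
\item $\Psi$ and $\Phi$ are indicator functions of closed sets, and $\Psi$ is convex if $\omega=2$;
\item the conditions \eqref{geom} hold;
\item $D=\cA[\cB(L^*)+\cC(S^*)]$ for some $(L^*,S^*)\in\dom\Psi\times\dom\Phi$.
\end{itemize}
By \eqref{geom}, the pair $(L^*,S^*)$ is unique. We call it the solution.

Both negative results come from one construction. Put
\[
R:=\frac1{\mu_0(1-\epsilon^\omega)}-1\ \ge\ \frac1{\mu_0}-1,
\]
and choose $\varphi\in[0,\omega\pi/4]$ with $2R\sin^2\varphi=\omega(1/\mu_0-1)$. Given Euclidean spaces $\mathbb P$ and $\mathbb Y$, we identify $\mathbb P\times\mathbb P\times\mathbb Y\times\mathbb Y$ with a space of column vectors. Define linear maps from $\mathbb P\times\mathbb Y$ into this space by
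\[
E_S(p,y):=(p\cos\varphi,\ p\sin\varphi,\ y,\ 0),\qquad
E_L(p,y):=\begin{cases}(-p\cos\varphi,\ p\sin\varphi,\ 0,\ y)&\text{if }\omega=1,\\ (-p\cos\varphi,\ 0,\ 0,\ 0)&\text{if }\omega=2.\end{cases}
\]
The map $E_S$ is an isometry. So projecting a vector $v$ onto $E_S\cK$ amounts to projecting $E_S^*v$ onto $\cK$. The same holds for $E_L$ when $\omega=1$.

\begin{lemma}\label{template}
Let $\cK\subset\mathbb P\times\mathbb Y$ be a finite set that contains a point $(p^*,0)$ and satisfies
\begin{equation}\label{cone}
\|p\|^2\le R\|y\|^2\qquad\text{for all }(p,y)\in\cK-\cK .
\end{equation}
Let $\cB=\cC=\cI$, $D=0$ and $\Phi=\delta_{E_S\cK}$. Let $\Psi$ be the indicator function of $E_L\cK$ if $\omega=1$, and of the first factor $\mathbb P\times0\times0\times0$ if $\omega=2$. If $\ker\cA$ is the second factor, then this instance belongs to $\mathfrak P$, with $L^*=E_L(p^*,0)$ and $S^*=E_S(p^*,0)$.
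\end{lemma}

\begin{proof}
We have $L^*+S^*\in\ker\cA$, so only \eqref{geom} needs proof. Let $s=E_S(p,y)$ with $(p,y)\in\cK-\cK$. By \eqref{cone}, $\|p\|^2\le\frac R{1+R}\|s\|^2$.

If $\omega=2$ and $l$ lies in the first factor, then
\[
\ip ls^2\le\frac{R\cos^2\varphi}{1+R}\|l\|^2\|s\|^2,\qquad\|(\cI-\Pi)(l+s)\|^2\le R\sin^2\varphi\,\|y\|^2 .
\]
If $\omega=1$ and $l=E_L(p',y')$ with $(p',y')\in\cK-\cK$, then $\ip ls=-\cos2\varphi\,\ip p{p'}$, and hence
\[
|\ip ls|\le\frac{R\cos2\varphi}{1+R}\|l\|\|s\|,\qquad\|(\cI-\Pi)(l+s)\|^2\le2R\sin^2\varphi\,\big(\|y\|^2+\|y'\|^2\big).
\]
In each case, the fraction equals $1-\frac1{\mu_0(1+R)}=\epsilon^\omega$. In each case, the second bound is at most $(1/\mu_0-1)\|\Pi(l+s)\|^2$. This proves \eqref{geom}.
\end{proof}

\begin{theorem}[\textbf{Sharp range of the dual step-size}]\label{sharp}
Let $\tau>0$, and let $\Theta$ be given by \eqref{Theta}.
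\begin{itemize}
\item[(i)] If $\Theta>1$, then for every instance in $\mathfrak P$ and every $\beta\in(0,(\Theta-1)\lambda_+)$, Algorithm 1 converges R-linearly to the solution from every initial point.
\item[(ii)] If $\Theta<1$, then $\mathfrak P$ contains an instance in $\R^6$ with the following property. For every $\beta>0$, Algorithm 1 has an orbit of period one or two along which $S^k\ne S^*$ for all $k$ and all subproblem solutions are unique.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) follows from Theorem~\ref{main}(iii) and Remarks~\ref{remass} and~\ref{remE}.

For (ii), note that $\Theta<1$ means $\tau+R>1$. Let $\mathbb P=\R$, let $\mathbb Y=\R^2$ have the standard basis $\mathbf a,\mathbf b$, and apply Lemma~\ref{template} to
\[
\cK:=\big\{(0,0),\ (0,\mathbf a),\ (\sqrt R,\mathbf b),\ (\sqrt R,-\mathbf b)\big\},
\]
which satisfies \eqref{cone}. Take $\cA$ diagonal, with $\cA^*\cA$ equal to $0$ on the second factor, to $1$ on $\hat s:=E_S(0,\mathbf a)$, and to $\kappa$ on the other four coordinates. Since $\tau/2>\max\{0,(1-R)/2\}$, we can fix $\kappa\ge3$ so large that
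\begin{equation}\label{gcond}
2-\tau j>0\quad\text{and}\quad g(j):=\frac{\tau-2j}{2-\tau j}>\max\Big\{0,\frac{1-R}2\Big\}\qquad\text{for all }j\in[0,3/\kappa].
\end{equation}
The solution is $(0,0)$ and $\Lambda^*=0$. Thus \eqref{Lstep} projects $q^k-S^k$ onto $\dom\Psi$, and \eqref{Sstep} projects $q^k-L^{k+1}$ onto $\dom\Phi$.

\emph{Case 1: $\beta\ge3$.} We claim that $L=0$, $S=z=\hat s$, $u=-\hat s/\beta$ is a fixed point. It satisfies \eqref{linstep}, and $q=(1-1/\beta)\hat s$. The vector $q-S$ is orthogonal to $\dom\Psi$, which contains $0$, so the $L$-update returns $0$. The point of $\cK$ nearest to $(0,(1-1/\beta)\mathbf a)$ is $(0,\mathbf a)$, so the $S$-update returns $\hat s$.

\emph{Case 2: $\beta<3$.} Put $j:=\beta/(\beta+\kappa)\le3/\kappa$, $g:=g(j)$ and $\varsigma_k:=(-1)^k$. Define
\[
L^k:=E_L(\sqrt R,\varsigma_k\mathbf b),\qquad S^k:=E_S(\sqrt R,\varsigma_k\mathbf b).
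\]
Then $x^k=h+\varsigma_kd$, where $h:=(E_L+E_S)(\sqrt R,0)$ and $d:=(E_L+E_S)(0,\mathbf b)$. We have $\cJ h=h$ and $\cJ d=jd$. Substitution shows that \eqref{linstep} is satisfied by
\[
z^k:=h+\varsigma_k\frac{(2-\tau)j}{2-\tau j}\,d,\qquad u^k:=-\varsigma_k\frac{\tau(1-j)}{2-\tau j}\,d .
\]
For these values, $q^k=h+\varsigma_{k+1}g\,d=x^{k+1}+(g-1)\varsigma_{k+1}d$. Consequently,
\begin{align*}
q^k-L^{k+1}&=S^{k+1}+(g-1)\varsigma_{k+1}d,\\
q^k-S^k&=L^{k+1}+(g-1)\varsigma_{k+1}d+2\varsigma_{k+1}E_S(0,\mathbf b).
\end{align*}

Applying $E_S^*$ to the first vector gives $(\sqrt R,\varsigma_{k+1}g\,\mathbf b)$. Its squared distance to $(\sqrt R,\varsigma_{k+1}\mathbf b)$ is $(1-g)^2$. Its squared distances to the other points of $\cK$ are $(1+g)^2$, $R+g^2$ and $R+g^2+1$. By \eqref{gcond}, these are all strictly larger. So the $S$-update returns $S^{k+1}$.

If $\omega=1$, applying $E_L^*$ to the second vector gives the same point $(\sqrt R,\varsigma_{k+1}g\,\mathbf b)$, so the $L$-update returns $L^{k+1}$. If $\omega=2$, the last two terms of the second vector are orthogonal to the subspace $\dom\Psi$, and the conclusion is the same. We have thus found an orbit of period two.
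\end{proof}

\begin{remark}[\textbf{Large penalties and PALM}]
The fixed point in Case 1 exists for every $\kappa\ge3$, whether or not $\Theta<1$. The penalty threshold of \cite{YPC} is at least $\lambda_{\max}=\kappa$. Hence the ADMM in that regime can stop at a wrong point even when $\mu_0=1$ and $\epsilon=0$. By the same two projections, $(0,\hat s)$ is a fixed point of proximal alternating linearized minimization (PALM) \cite{BST} for all step-sizes up to $1/\lambda_{\max}$. On this very instance, Theorem~\ref{sharp}(i) gives recovery from every initial point when $\tau$ and $\beta$ are small.
\end{remark}

Suppose that $2\mu_0(1-\epsilon^\omega)>1$. We can then choose $\tau$ with $\Theta>1$ and take $\beta=(\Theta-1)\lambda_+/2$. By \eqref{constants}, $1/\sigma=O(\lambda_{\max}/\lambda_+)$, with a constant that depends only on $\tau$, $\mu_0$, $\epsilon$ and $\omega$. In particular, the rate does not depend on the dimension. We now show that no method can cover a larger range of $(\mu_0,\epsilon)$, apart from its boundary.

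A \emph{proximal algorithm} is a possibly randomized procedure that knows $\cA,\cB,\cC$ and $D$, has unlimited computing power, and learns about $\Psi$ and $\Phi$ only by evaluating their proximal mappings at points of its choice. On $\mathfrak P$, each call returns the set of nearest points in $\dom\Psi$ or $\dom\Phi$. When $\cB=\cC=\cI$, the ADMM and PALM are proximal algorithms.

\begin{theorem}[\textbf{Optimality among proximal algorithms}]\label{oracle}
Suppose that $\eta:=\frac12-\mu_0(1-\epsilon^\omega)>0$. For every $N\ge1$, there is a random instance in $\mathfrak P$, in dimension $6N$, with the following properties. The map $\cA$ is a fixed orthogonal projection, $\cB=\cC=\cI$, $D=0$ and $\|S^*\|=1$. For every proximal algorithm that makes at most $T$ calls, the output $\hat S$ satisfies
\[
\Pr\big(\|\hat S-S^*\|<\tfrac12\big)\le(T+1)\exp(-\eta^2N/8).
\]
\end{theorem}

\begin{proof}
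Let $\mathbb P=\R^N$ and $\mathbb Y=\R^N\times\R^N$, and put $\delta:=(1+\eta)/\sqrt R$. Since $\eta<2\eta=\frac{R-1}{R+1}$, we have $\eta^2+\delta^2<1$.

Let $\mathcal N$ be a maximal set of unit vectors in $\R^N$ such that $|\ip v{v'}|\le\frac12$ for distinct $v,v'\in\mathcal N$. This set is finite. By maximality, for every $p$ there is $v\in\mathcal N$ with $|\ip vp|\ge\frac12\|p\|$. Define
\[
\cK_0:=\big\{\big(\eta v,(\pm\delta v,0)\big),\ \big(-\eta v,(0,\pm\delta v)\big)\ :\ v\in\mathcal N\big\},\qquad\cK:=\cK_0\cup\{(p^*,0)\},
\]
where $p^*$ is uniformly distributed on the unit sphere. The difference $(p,y)$ of two distinct points of $\cK$ has $\|p\|\le1+\eta$ and $\|y\|\ge\delta$. So \eqref{cone} holds, and Lemma~\ref{template} with $\cA=\Pi$ gives an instance in $\mathfrak P$. Each call to a proximal mapping is either a projection onto a fixed subspace or a projection of some point $(p,y)$ onto $\cK$.

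For any $(p,y)$, a suitable choice of $v$, of the family and of the sign gives $w\in\cK_0$ with $\ip w{(p,y)}\ge\frac\eta2\|p\|$. Moreover $\|w\|<1=\|p^*\|$. Therefore, if
\begin{equation}\label{blind}
\ip{p^*}p\le\tfrac\eta2\|p\|,
\end{equation}
then $w$ is strictly closer to $(p,y)$ than $(p^*,0)$ is. In that case the projections of $(p,y)$ onto $\cK$ and onto $\cK_0$ coincide.

Fix the random choices of the algorithm, and run it for at most $T$ calls with $\cK_0$ in place of $\cK$. This produces at most $T$ points $(p,y)$ to be projected and an output $\hat S$; write $E_S^*\hat S=(\hat p,\hat y)$. None of these points depends on $p^*$. By \eqref{cap}, with probability at least $1-(T+1)\exp(-\eta^2N/8)$, the inequality \eqref{blind} holds for all the queries and for $\hat p$.

On this event, induction on the calls shows that the actual run is identical to the simulated one. Furthermore,
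\[
\|\hat S-S^*\|^2\ge\|\hat p-p^*\|^2\ge\|\hat p\|^2-\eta\|\hat p\|+1\ge1-\eta^2/4>\tfrac14 .
\]
Averaging over the random choices of the algorithm completes the proof.
\end{proof}

\section{Application to background/foreground extraction}\label{video}

We specialize to the model with a static background used in \cite[Section~5]{YPC}. Let $\cB=\cC=\cI$, and let $\cA$ be any invertible linear map, such as an invertible blur. Let $\Psi=\delta_\Omega$, where $\Omega$ is a nonempty closed convex set of matrices with identical columns. Thus $\omega=2$ and $\mu_0=1$.

Let $\mathcal S_\alpha$ be the set of matrices with at most $\alpha n$ nonzero entries in each row. These are the foregrounds that occupy each pixel in at most a fraction $\alpha$ of the frames. If $l$ has identical columns and $s\in\mathcal S_\alpha$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{row}
|\ip ls|\le\sum_{i=1}^m|l_{i1}|\sqrt{\alpha n}\,\|s_{i:}\|\le\sqrt\alpha\,\|l\|\|s\| .
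\end{equation}

\begin{corollary}[\textbf{Extraction under an invertible blur}]
Let $\alpha<\frac14$, and let $\Phi$ be any proper closed nonnegative function with $\dom\Phi\subseteq\mathcal S_\alpha$. If
\[
0<\tau<\frac{1-4\alpha}{1-2\alpha},\qquad 0<\beta<\big((2-\tau)(1-2\alpha)-1\big)\lambda_+,
\]
then Assumption~\ref{ass} holds with $\chi=0$ at every reference pair, so Theorems~\ref{main} and~\ref{limit} apply. In particular, if $\Phi$ is an indicator function and $D=\cA(L^*+S^*)$ with $L^*\in\Omega$ and $S^*\in\dom\Phi$, then $(L^k,S^k)$ converges R-linearly to $(L^*,S^*)$ from every initial point.
\end{corollary}

\begin{proof}
Differences of points of $\dom\Phi$ lie in $\mathcal S_{2\alpha}$. By \eqref{row}, the conditions \eqref{geom} hold with $\epsilon^2=2\alpha$. Now use Remarks~\ref{remass} and~\ref{remE}.
\end{proof}

For noisy data, we consider continuous penalties $\phi$ for which there are $h,t_0>0$ with
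\begin{equation}\label{flat}
\phi(0)=0,\qquad h\min\{|v|/t_0,1\}\le\phi(v)\le h\quad\text{for all }v\in\R .
\end{equation}
The SCAD, MCP and hard thresholding penalties are of this form, since they are even, concave on $[0,\infty)$ and eventually constant.

Let $I$ be the support of the true foreground, with at most $\alpha n$ indices in each row. Let $(\hat L,\hat S)$ minimize $\|D-\cA(L+S)\|$ over $L\in\Omega$ and all $S$ supported in $I$. This is the fit that one would compute if $I$ were known. Put $\hat\Lambda:=\cA^*(D-\cA(\hat L+\hat S))$.

\begin{corollary}[\textbf{Exact global minimization from noisy data}]\label{noisy}
Let $\phi$ satisfy \eqref{flat}, and consider either of the following settings.
\begin{itemize}
\item[(a)] $\Phi(S)=\sum_{i,j}\phi(S_{ij})+\delta_{\mathcal S_\alpha}(S)$ and $\alpha<\frac14$. Put $\epsilon^2=2\alpha$ and $r=0$.
\item[(b)] $\Phi(S)=\sum_{i,j}\phi(S_{ij})$ and $\alpha<\frac12$, and any two members of $\Omega$ differ by at most $r$ in each entry. Put $\epsilon^2=\alpha$.
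\end{itemize}
Let $\tau$ and $\beta$ satisfy (a3) with $\mu=\lambda_+/(\lambda_++\beta)$, and put $\rho:=\beta\gamma/2$. Suppose that
\[
|\hat S_{ij}|\ge t_0+\sqrt{h/\rho}\ \ \text{ on }I,\qquad\quad
|\hat\Lambda_{ij}|+5\beta r\le\min\big\{h/t_0,\ 2\sqrt{\rho h}\big\}\ \ \text{ off }I .
\]
Then $(\hat L,\hat S)$ is the unique global minimizer of \eqref{model}, the support of $\hat S$ is exactly $I$, and Algorithm 1 converges R-linearly to $(\hat L,\hat S)$ from every initial point.
\end{corollary}

\begin{proof}
Take $(\hat L,\hat S)$ as the reference pair, and let $\chi(S):=r\sum_{(i,j)\notin I}|S_{ij}|$. Condition (a2) follows from \eqref{HJ}. In setting (a), condition (a1) follows from \eqref{row}. In setting (b), we apply \eqref{row} to the part of $s$ on $I$ and use $|l_{ij}|\le r$ on the rest. By Theorem~\ref{main}(iii), it remains to show that $\cE=0$.

The optimality of $(\hat L,\hat S)$ gives $\ip{\hat\Lambda}l\le0$ for $L\in\Omega$, and $\hat\Lambda=0$ on $I$. Also $\phi(\hat S_{ij})=h$ on $I$. Hence $\beta$ times the expression in \eqref{offset} is at most
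\[
\sum_{(i,j)\in I}\Big[h-\phi(S_{ij})-\rho(S_{ij}-\hat S_{ij})^2\Big]
+\sum_{(i,j)\notin I}\Big[\big(|\hat\Lambda_{ij}|+5\beta r\big)|S_{ij}|-\phi(S_{ij})-\rho S_{ij}^2\Big].
\]
We check that every term is nonpositive. In the first sum, either $|S_{ij}|\ge t_0$ and $\phi(S_{ij})=h$, or $|S_{ij}|<t_0$ and $\rho(S_{ij}-\hat S_{ij})^2\ge h$. In the second sum, $\phi(S_{ij})+\rho S_{ij}^2$ is at least $(h/t_0)|S_{ij}|$ when $|S_{ij}|\le t_0$. Otherwise it equals $h+\rho S_{ij}^2\ge2\sqrt{\rho h}\,|S_{ij}|$. Thus $\cE=0$.
\end{proof}

In setting (a), the foreground only has to be large compared with the noise and the thresholds of the penalty. Setting (b) needs no constraint on the support, but it also requires the foreground to be large compared with $r$.

\section{Concluding remarks}\label{concl}

With a small penalty parameter and a dual step-size below one, the three-block ADMM has a global recovery guarantee for arbitrary closed regularizers. The condition $(2-\tau)\mu_0(1-\epsilon^\omega)>1$ is sharp for this algorithm, and its limit as $\tau\to0$ is sharp for all proximal algorithms.

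Several questions remain. We have not decided the boundary case $\Theta=1$. Our negative results concern the worst case over $\mathfrak P$, so particular sets, such as the set of sparse vectors, may allow $\tau=1$ or $\mu_0\le\frac12$. In particular, the condition $\mu_0>\frac12$ excludes strong undersampling, where restricted isometry results such as \cite{Blu,HB} can still apply. Finally, the experiments in \cite{YPC} found better objective values for $\tau=0.8$ than for $\tau=1.6$. This points in the same direction as Theorem~\ref{sharp}, but those experiments used larger penalty parameters than our analysis covers.

\end{document}
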